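\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tmix}{\tau_{\rm mix}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof that the Thorp shuffle\\ mixes in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A Thorp shuffle interleaves the two halves of a deck, with a fair coin
deciding the order within each pair of corresponding cards. Morris proved
that for $2^d$ cards the uniform mixing time is $O(d^{44})$. We give a short,
self-contained proof, which yields $O(d^4)$. Its main step is an application
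of the Cauchy--Schwarz inequality to four positions of the deck at a time.
\end{abstract}

\section{Introduction}
\subsection{The Thorp shuffle}

Once every single card of a deck is well mixed, how much longer does the deck
as a whole take? A well-known test case is the shuffle proposed by Thorp
\cite{th}. The deck is split exactly in half, cards at equal depth in the two
halves are paired, and the pairs are stacked in order. An independent fair
coin decides which card of each pair lies on top. With $n=2^d$ cards, the
position of any one card is exactly uniform after $d$ shuffles. For the whole
deck, no bound polynomial in $d$ was known for over thirty years.

The first such bound was $O(d^{44})$, due to Morris \cite{m1}. It holds in the
strong sense that \emph{every} ordering has nearly the right probability. The
proof combines evolving sets, the chameleon process, large deviation estimates
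and an $\ell^2$ induction on the dimension. Building on it, Montenegro and
Tetali \cite{mt} lowered the exponent to $29$. For the weaker notion of mixing
in total variation, Morris used entropy to obtain $O(\log^4 n)$ for all even
$n$ \cite{m2} and $O(d^3)$ for $n=2^d$ \cite{m3}, and Jiang \cite{ji} recently
obtained $O(d^{5/3})$. The optimal order $\Theta(d)$ is established in a series
of manuscripts by OpenAI; see \cite{o1,o2,o3}. The result of \cite{o2} holds
in $\ell^2$, and hence also in the strong sense. The proofs in \cite{o2,o3} are
recursions for trace moments, and they draw heavily on the representation
theory of the symmetric group.

Our purpose is not to improve on these bounds, but to show that the theorem of
\cite{m1}, in its strong form, has a simple proof. The part of the proof that
concerns the shuffle consists of three short lemmas of linear algebra. It uses
no representation theory and does not follow the trajectories of any cards.

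We use the same description of the shuffle as \cite{m1}. Identify the $n=2^d$
positions with $\{0,1\}^d$, regarded as a vector space mod $2$ with basis
$e_1,\dots,e_d$. Let $K_j$ be the kernel that exchanges the two cards on each
pair $\{x,x+e_j\}$ with probability $\frac12$, independently for different
pairs.

\medskip\noindent
{\bf Definition: Thorp shuffle.} The \emph{Thorp shuffle} applies the kernels
$K_1,\dots,K_d,K_1,\dots$ in cyclic order, one per step. A \emph{round}
consists of $d$ steps and has kernel $K=K_1\cdots K_d$.

\medskip
A physical shuffle is $K_1$ followed by a cyclic rotation of the coordinates.
Since $d$ rotations cancel, a round is the same as $d$ physical shuffles.

\subsection{Statement of main result}

Let $V$ be the set of all $n!$ arrangements of the cards, and let
$p^t(\sigma,\eta)$ be the probability of moving from $\sigma$ to $\eta$ in the
first $t$ steps. The \emph{uniform mixing time} is
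\[
\tmix=\min\Bigl\{t:\ \bigl|\,|V|\,p^t(\sigma,\eta)-1\bigr|\le\tfrac14
\ \text{ for all }\sigma,\eta\in V\Bigr\}.
\]

\begin{theorem}\label{main}
For every $d\ge1$, the Thorp shuffle with $2^d$ cards has
$\tmix\le 726\,d^4$. In particular, $\tmix=O(d^{44})$.
\end{theorem}

Here is the idea. Suppose that a round turns the density $f$ into the density
$g$, and let $\D$ be the Dirichlet form of random transpositions. We show that
\begin{equation}\label{plan}
\frac{1}{24d}\,\log\nrm{g}^2
\ \le\ \frac{\D(g)}{\nrm{g}^2}
\ \le\ 5d\,\bigl(\log\nrm{f}^2-\log\nrm{g}^2\bigr).
\end{equation}
So each round shrinks the \emph{logarithm} of the $\ell^2$ norm by a fraction
of order $d^{-2}$, and $O(d^3)$ rounds suffice.

The left inequality has nothing to do with the Thorp shuffle. It follows from
the known log Sobolev inequality for random transpositions \cite{dsc,ly}. The
right inequality is the new step. It was suggested by the detectability lemma
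of quantum complexity theory, due to Aharonov, Arad, Landau and Vazirani
\cite{aalv}, and by the exponential decay estimate in their proof. In the
version of Anshu, Arad and Vidick \cite{aav}, that lemma bounds the energy left
after a product of projections by a multiple of $\nrm f^2/\nrm g^2-1$. We need
the logarithm of this ratio instead, and we get it by carrying a product
weight through the round. The general plan of proving an $\ell^2$ contraction
for one round and then iterating is that of \cite{m1,mt}. An inequality on four
points is also tensorized in \cite{o3}, but it is a different one, concerning
permanents.

Section \ref{proj} sets up notation. Section \ref{weights} shows how the weight
passes through one step of the shuffle, and Section \ref{energy} deduces the
right half of (\ref{plan}). Theorem \ref{main} is proved in Section \ref{pf}.
Appendix A contains a proof of the log Sobolev inequality, so that Theorem
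\ref{main} relies on no outside result. Appendix B, which is optional, shows
that quoting the spectrum of random transpositions instead gives $O(d^3)$.

\section{Transpositions and projections}\label{proj}

For real functions on $V$, let $\E$ denote the uniform average, and put
$\ip fg=\E(fg)$ and $\nrm f^2=\ip ff$. A \emph{density} is a function $f\ge0$
with $\E f=1$. We write $A^*$ for the transpose of an operator $A$. For
symmetric operators, $A\le B$ means that $B-A$ is positive semidefinite. This
relation is preserved on multiplying on the left and right by the same
symmetric operator.

For positions $x,y$, let $T_{xy}f(\sigma)$ be the value of $f$ at the
arrangement obtained from $\sigma$ by exchanging the cards at $x$ and $y$.
Since $T_{xy}$ is a symmetric involution,
\[
Q_{xy}=\tfrac12(I-T_{xy})
\]
is an orthogonal projection. Say that an operator is \emph{supported} on a set
$S$ of positions if it is a linear combination of $I$ and products of the
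$T_{xy}$ with $x,y\in S$. Operators supported on disjoint sets commute. Hence,
if $A_i$ and $B_i$ are supported on $S_i$, where $S_1,\dots,S_r$ are disjoint,
then
\begin{equation}\label{product}
0\le A_i\le B_i\ \text{ for all } i
\quad\Longrightarrow\quad
A_1\cdots A_r\le B_1\cdots B_r .
\end{equation}
Indeed, the difference is
$\sum_i B_1\cdots B_{i-1}(B_i-A_i)A_{i+1}\cdots A_r$, and each term is a
product of commuting positive semidefinite operators.

For nonzero $v\in\{0,1\}^d$, let $M_v$ be the perfect matching formed by the
pairs $\{x,x+v\}$, and let $M_0=\emptyset$. Every pair of distinct positions
lies in exactly one of these $n$ matchings. In this notation
\[
K_j=\prod_{\{x,y\}\in M_{e_j}}(I-Q_{xy}),
\]
so $K_j$ is an orthogonal projection and $K^*=K_d\cdots K_1$. Define
\begin{equation}\label{defL}
H_v=\sum_{\{x,y\}\in M_v}Q_{xy},\qquad
L=\frac1n\sum_v H_v,\qquad
\D(g)=\ip g{Lg}=\frac1n\sum_{\{x,y\}}\nrm{Q_{xy}g}^2 .
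\end{equation}
Up to normalization, $\D$ is the Dirichlet form of the random transposition
walk. For $F\ge0$ let $\Ent(F)=\E(F\log F)-(\E F)\log\E F$, where logarithms
are natural and $0\log0=0$. The following known inequality is proved in
Appendix A.

\begin{lemma}[\cite{dsc,ly}]\label{lsi}
Every $g:V\to\mathbf R$ satisfies $\Ent(g^2)\le 24d\,\D(g)$.
\end{lemma}

\section{Passing a weight through one step}\label{weights}

\noindent
{\bf Definition: Weight of a matching.} For $v\in\{0,1\}^d$ and $s>0$, let
\[
W_v(s)=\prod_{\{x,y\}\in M_v}\Bigl(I+\frac{Q_{xy}}{s}\Bigr)
=\Bigl(1+\frac1s\Bigr)^{H_v}.
\]

\medskip\noindent
The two expressions agree because the $Q_{xy}$ involved are commuting
projections. Note that $W_0(s)=I$. We will show that step $j$ of the shuffle
erases coordinate $j$ of $v$, at the price of lowering $s$ by $3$. The price
comes from the following general fact.

\begin{lemma}\label{cs}
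If $P$ is an orthogonal projection, $0\le A\le 3I$ and $s>0$, then
\[
P\Bigl(I+\frac{A}{s+3}\Bigr)P\ \le\ I+\frac As .
\]
\end{lemma}

\begin{proof}
Given $f$, put $a=\nrm{A^{1/2}f}$ and $b=\nrm{f-Pf}$. By the triangle and
Cauchy--Schwarz inequalities,
\[
\nrm{A^{1/2}Pf}^2\le(a+\sqrt3\,b)^2\le(s+3)\Bigl(\frac{a^2}{s}+b^2\Bigr).
\]
Divide by $s+3$, add $\nrm{Pf}^2$, and use $\nrm{Pf}^2+b^2=\nrm f^2$.
\end{proof}

\begin{lemma}\label{step}
Let $u$ be obtained from $v$ by setting coordinate $j$ to $0$. Then for all
$s>0$,
\[
K_j\,W_v(s+3)\,K_j\ \le\ W_u(s).
\]
\end{lemma}

\begin{proof}
If $u=0$, then $v$ is $0$ or $e_j$, so the left side equals $K_j\le I$.

Otherwise the positions are partitioned into \emph{squares}, the cosets of
$\{0,u,e_j,u+e_j\}$. Each pair in $M_{e_j}$, $M_u$ or $M_v$ lies inside a
square. Both sides of the inequality are therefore products of operators
supported on the squares, and by (\ref{product}) it is enough to compare the
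factors belonging to one square.

Write the square as $\{x,y,x',y'\}$, where $y=x+u$, $x'=x+e_j$ and $y'=y+e_j$.
The factors of $K_j$ and $W_u(s)$ are
\[
P=(I-Q_{xx'})(I-Q_{yy'})
\qquad\text{and}\qquad
w(s)=I+\frac{Q_{xy}+Q_{x'y'}}{s}+\frac{Q_{xy}Q_{x'y'}}{s^2}.
\]
If $v=u$, the factor of $W_v(s+3)$ is $w(s+3)$. If $v=u+e_j$, then $M_v$ pairs
$x$ with $y'$ and $x'$ with $y$, so the factor is $T_{yy'}\,w(s+3)\,T_{yy'}$.
Since $T_{yy'}P=PT_{yy'}=P$, in both cases the factor of $K_jW_v(s+3)K_j$ is
$P\,w(s+3)\,P\ge0$. Now put
\[
A=Q_{xy}+Q_{x'y'}+\frac{Q_{xy}Q_{x'y'}}{s+3}.
\]
As $Q_{xy}$, $Q_{x'y'}$ and their product are orthogonal projections, we have
$0\le A\le3I$, and Lemma \ref{cs} gives
\[
P\,w(s+3)\,P=P\Bigl(I+\frac{A}{s+3}\Bigr)P\le I+\frac As\le w(s).\qedhere
\]
\end{proof}

\section{A bound on the Dirichlet form}\label{energy}

A full round erases every coordinate of $v$. This leads to our main estimate.

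\begin{lemma}\label{key}
Let $R$ be $K$ or $K^*$. If $f:V\to\mathbf R$ and $g=Rf\ne0$, then
\[
\frac{\D(g)}{\nrm g^2}\ \le\ 5d\,\log\frac{\nrm f^2}{\nrm g^2}.
\]
\end{lemma}

\begin{proof}
Fix $v$. Apply Lemma \ref{step} to $R^*\,W_v(4d)\,R$ once in each direction,
working from the inside out. This gives
\[
R^*\,W_v(4d)\,R\ \le\ W_0(d)=I .
\]
Since $1+\frac1{4d}\ge e^{1/(5d)}$, it follows that
\[
\nrm f^2\ \ge\ \ip g{W_v(4d)\,g}\ \ge\ \ip g{e^{H_v/(5d)}g}
\ \ge\ \nrm g^2\exp\Bigl(\frac{\ip g{H_vg}}{5d\,\nrm g^2}\Bigr).
\]
The last step is Jensen's inequality, applied after expanding $g$ in an
orthonormal eigenbasis of $H_v$. Take logarithms and average over $v$, using
(\ref{defL}).
\end{proof}

\section{Proof of main result}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be $K$ or $K^*$, and let $f$ be a density. Since $R$ is doubly
stochastic, $g=Rf$ is a density too. Let $c=\nrm g^2$. The inequality
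$\log z\ge1-1/z$ gives $g^2\log(g/c)\ge g^2-cg$, whose right side has mean
zero. Hence
\[
\Ent(g^2)=2\,\E\bigl(g^2\log(g/c)\bigr)+c\log c\ \ge\ c\log c .
\]
Together with Lemma \ref{lsi} this is the left half of (\ref{plan}), and Lemma
\ref{key} is the right half. Rearranging (\ref{plan}), and noting that
$\nrm f\ge1$, we get
\begin{equation}\label{contract}
\log\nrm{Rf}^2\ \le\ \frac{120d^2}{120d^2+1}\,\log\nrm f^2
\ \le\ e^{-1/(121d^2)}\log\nrm f^2 .
\end{equation}

Let $\delta_\sigma=|V|\,\mathbf 1_{\{\sigma\}}$ be the density of the point
mass at $\sigma$. Then $\log\nrm{\delta_\sigma}^2=\log n!\le n^2=4^d$. With
$m=363d^3$, iterating (\ref{contract}) gives
$\log\nrm{R^m\delta_\sigma}^2\le 4^de^{-3d}\le\frac15$. Thus for every
$\sigma$,
\begin{equation}\label{ltwo}
\nrm{R^m\delta_\sigma-1}^2=\nrm{R^m\delta_\sigma}^2-1\le\tfrac14 .
\end{equation}
Finally, by Cauchy--Schwarz and (\ref{ltwo}) for both choices of $R$,
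\begin{equation}\label{linf}
\bigl|\,|V|\,K^{2m}(\sigma,\eta)-1\bigr|
=\bigl|\ip{(K^*)^m\delta_\sigma-1}{K^m\delta_\eta-1}\bigr|\le\tfrac14
\end{equation}
for all $\sigma,\eta\in V$. These $2m$ rounds take $726d^4$ steps.
\end{proof}

\begin{remark}
Let $S\subset V$ be nonempty and put $\alpha=|S|/|V|$. Taking
$f=\mathbf 1_S/\alpha$ in (\ref{contract}) gives
$\nrm{K^*\mathbf 1_S}^2\le\alpha^{1+1/(120d^2+1)}$. This recovers the main
technical estimate of \cite{m1}, with $d^2$ in place of $d^{14}$.
\end{remark}

\section{Appendix A}

We prove Lemma \ref{lsi} by revealing one card at a time. This is the
martingale method used by Lee and Yau \cite{ly}, and no novelty is claimed
for it.

\begin{proof}[Proof of Lemma \ref{lsi}]
First let $h\ge0$ be a function on a set of $k\le n$ points, equipped with the
uniform measure. We claim that
\begin{equation}\label{onecard}
\Ent(h^2)\le\frac{3d}{k^2}\sum_{a,b}\bigl(h(a)-h(b)\bigr)^2 .
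\end{equation}
We may assume that $\E h^2=1$, so that $h\le\sqrt n$ and $\E h\le1$. The
function $\varphi(z)=z^2\log z^2-z^2+1$ has $\varphi(1)=\varphi'(1)=0$, and
$\varphi''(z)=2\log z^2+4\le6d$ on $(0,\sqrt n\,]$. By Taylor's theorem,
\[
\Ent(h^2)=\E\varphi(h)\le3d\,\E(h-1)^2=6d\,(1-\E h)
\le6d\,\bigl(1-(\E h)^2\bigr).
\]
The last expression is $6d$ times the variance of $h$, which is the right side
of (\ref{onecard}).

Now number the positions $1,\dots,n$ in any order. Let $\sigma$ be a uniform
arrangement, and write $\sigma(i)$ for the card in position $i$. Let $\E_k$
denote conditional expectation given $\sigma(k+1),\dots,\sigma(n)$, and let
$F_k=\E_k(g^2)$. Since $F_0=g^2$ and $F_n=\E g^2$,
\begin{equation}\label{chain}
\Ent(g^2)=\sum_{k=1}^n
\E\Bigl[\E_k(F_{k-1}\log F_{k-1})-F_k\log F_k\Bigr].
\end{equation}
Fix $k$ and condition on $\sigma(k+1),\dots,\sigma(n)$. Then $\sigma(k)$ is
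uniform among the $k$ remaining cards, and the bracket in (\ref{chain}) equals
$\Ent(h^2)$, where
\[
h(a)=\E_k\bigl(g^2\mid\sigma(k)=a\bigr)^{1/2}.
\]
For remaining cards $a$ and $b$, let $\sigma^{ab}$ be $\sigma$ with these two
cards exchanged. The map $\sigma\mapsto\sigma^{ab}$ preserves the conditioning
and sends $\{\sigma(k)=a\}$ bijectively to $\{\sigma(k)=b\}$. So the triangle
inequality in $\ell^2$ gives
\[
\bigl(h(a)-h(b)\bigr)^2\le
\E_k\Bigl(\bigl(g(\sigma)-g(\sigma^{ab})\bigr)^2\Bigm|\sigma(k)=a\Bigr).
\]
As $b$ runs through the remaining cards, its position runs through
$1,\dots,k$. Summing over $b$ and then over $a$, we obtain from
(\ref{onecard})
\[
\Ent(h^2)\le\frac{3d}{k}\sum_{i<k}\E_k\bigl((g-T_{ik}g)^2\bigr)
=\frac{12d}{k}\sum_{i<k}\E_k\bigl((Q_{ik}g)^2\bigr).
\]
Substituting in (\ref{chain}) yields
\[
\Ent(g^2)\le12d\sum_{k=2}^n\frac1k\sum_{i<k}\nrm{Q_{ik}g}^2 .
\]
Average this over all numberings of the positions. Each $\nrm{Q_{ik}g}^2$ is
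replaced by its average over all pairs, which is $2\D(g)/(n-1)$ by
(\ref{defL}). Since $\sum_{k=2}^n(k-1)/k\le n-1$, the lemma follows.
\end{proof}

\section{Appendix B}

Nothing in this section is needed for Theorem \ref{main}. We show that Lemma
\ref{key} gives $\tmix\le120d^3$ if Lemma \ref{lsi} is replaced by the
following classical facts, which Diaconis and Shahshahani \cite{ds} used to
analyze random transpositions (see also \cite[Chapter 3D]{di}).

\begin{quote}
The space of functions on $V$ is an orthogonal sum of subspaces indexed by the
partitions $\mu$ of $n$. The subspace for $\mu$ has dimension $D_\mu^2$, where
$D_\mu$ is the number of standard Young tableaux of shape $\mu$. On it,
$\sum_{\{x,y\}}T_{xy}$ acts as the scalar
$\sum_i\sum_{j=1}^{\mu_i}(j-i)$.
\end{quote}

The scalar is at most $\sum_i\mu_i(\mu_i-1)/2\le n(\mu_1-1)/2$. So if
$\mu_1=n-k$, the corresponding eigenvalue of $L$ is at least $k/4$. A standard
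tableau is determined by its part below the first row, and hence
\[
\sum_{\mu:\,\mu_1=n-k}D_\mu^2\le\binom nk^2\sum_{\nu\vdash k}D_\nu^2
=\binom nk^2k!\le n^{2k}.
\]

Let $R$ be $K$ or $K^*$. The operator $L$ commutes with every $T_{xy}$, so $R$
preserves each eigenspace of $L$. On the eigenspace with eigenvalue $\lambda$,
Lemma \ref{key} says that $\nrm{Rf}^2\le e^{-\lambda/(5d)}\nrm f^2$. The
orthogonal projection $\Pi$ onto this eigenspace has constant diagonal,
because $L$ is invariant under relabeling the cards. Thus
$\nrm{\Pi\delta_\sigma}^2=|V|\,\Pi(\sigma,\sigma)$ is the dimension of the
eigenspace. For $m=60d^2$ we conclude that
\[
\nrm{R^m\delta_\sigma}^2\le\sum_{k\ge0}n^{2k}e^{-mk/(20d)}
=\sum_{k\ge0}\bigl(4^de^{-3d}\bigr)^k\le\sum_{k\ge0}5^{-k}=\tfrac54 .
\]
This is (\ref{ltwo}), and (\ref{linf}) then gives $\tmix\le2md=120d^3$.

\end{document}
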